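\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Hpm}{H_{pm}}
\newcommand{\graph}{\operatorname{G}}

\title{Pseudomanifolds of maximum diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The largest diameter $\Hpm(n,d)$ of a $(d-1)$-dimensional pseudomanifold on $n$ vertices is known to be asymptotic to $\frac{2}{d^2}\binom{n}{d-1}$. We find the second-order term for every fixed $d$. It has order $n^{d-p}$, where $p$ is the least divisor of $n-d+1$ that is smaller than $d$ and is either $4$ or an odd prime, and it is bounded if there is no such divisor. We also determine $\Hpm(n,d)$ exactly for infinitely many $n$ in every dimension.
\end{abstract}

\section{Introduction}

The \emph{dual graph} $\graph(X)$ of a pure $(d-1)$-dimensional simplicial complex $X$ has the facets as its vertices. Two facets are adjacent when they share a \emph{ridge}, that is, a face with $d-1$ vertices. The \emph{diameter} of $X$ is that of $\graph(X)$. We call $X$ a \emph{pseudomanifold} if $\graph(X)$ is connected and each ridge lies in exactly two facets.

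Interest in this diameter goes back to the Hirsch conjecture for polytopes, which Santos disproved \cite{San12}. A disproof of its polynomial version has recently been reported (see \cite{CW}). To understand what purely combinatorial hypotheses can give, Santos \cite{San13} and Criado and Santos \cite{CS} introduced the maximum diameters $H_s(n,d)$ of strongly connected complexes and $\Hpm(n,d)$ of pseudomanifolds on $n$ vertices. Both have order $n^{d-1}$ for fixed $d$ \cite{CS}. Criado and Newman \cite{CN} located them up to factors $O(d^2)$ and $O(d^3)$, and Bohman and Newman found the asymptotics of both.

\begin{theorem}[\cite{BN}]
For fixed $d\ge3$, $\Hpm(n,d)=\big(\frac{2}{d^2}+o(1)\big)\binom{n}{d-1}$.
\end{theorem}

Since then $H_s(n,d)$ has been determined exactly, by Parczyk, Rathke and Szab\'o \cite{PRS} for $d=3$, and by Glock, Parczyk, Rathke and Szab\'o \cite{GPRS} for all $d$ and large $n$. It meets the bound obtained by counting ridges. Here we show that the answer for pseudomanifolds depends on the arithmetic of $n$.

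Let $p=p(n,d)$ be the least member of $\{3,4,5,7,11,13,\dots\}$ (the odd primes and $4$) that is smaller than $d$ and divides $n-d+1$, if there is one. Put
\[ m_j=\frac{d-j}{\gcd(2,d-j)} . \]
A \emph{$p$-leave} is a $(d-1)$-uniform hypergraph $\Lambda$ on some number $q\ge d-1$ of vertices in which every $(d-p)$-set has degree $1$ modulo $m_{d-p}$, and every $j$-set with $d-p<j\le d-2$ has degree $0$ modulo $m_j$. Let $c_{d,p}$ be the infimum of $|\Lambda|/\binom{q}{d-p}$ over all $p$-leaves. Double counting gives $c_{d,p}\ge1/\binom{d-1}{p-1}$. A single edge is a $3$-leave, so $c_{d,3}=1/\binom{d-1}{2}$.

\begin{theorem}\label{main}
Fix $d\ge3$ and let $n\to\infty$. If $p=p(n,d)$ exists, then
\[ \Hpm(n,d)=\frac{2}{d^2}\left[\binom{n}{d-1}-\big(c_{d,p}+o(1)\big)\binom{n}{d-p}\right]. \]
Otherwise $\Hpm(n,d)=\frac{2}{d^2}\binom{n}{d-1}-O(1)$.
\end{theorem}

For $d=7$, for instance, the second term has order $n^4$, $n^3$ or $n^2$ according as the first of $3,4,5$ to divide $n-6$ is $3$, $4$ or $5$. It is bounded if none of them does.

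As in \cite{CN}, we start from a long stacked sphere and identify vertices without identifying ridges. The main step, Theorem \ref{euler}, shows that the resulting ridges can be made to form any prescribed nearly complete hypergraph that satisfies the necessary congruences. We combine this with a sharp bound on the diameter in terms of the number of facets, Theorem \ref{facets}, to obtain exact values.

\begin{theorem}\label{exact}
Fix $d\ge3$ and let $n$ be large. Write $\binom{n}{d-1}=d+\binom d2L+r$ with $0\le r<\binom d2$. If $p(n,d)$ does not exist and $d$ divides $r$, then
\[ \Hpm(n,d)=1+\left\lfloor\frac{(d-1)L}{d}\right\rfloor . \]
\end{theorem}

For odd $d$ the hypothesis says precisely that $d-j$ divides $2\binom{n-j}{d-1-j}$ for $0\le j\le d-2$. These are the divisibility conditions for every $(d-1)$-set to be a ridge. For every $d$ the hypothesis holds when $n\equiv d \pmod{(d!)^2}$. We do not obtain an exact formula for the remaining $n$, and we do not evaluate $c_{d,p}$ for $p>3$.

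\section{Proof of main result}

Throughout this section $k=d-1$, and a $k$-graph is identified with its edge set. Its \emph{$j$-degrees} are the numbers of edges containing the various $j$-sets, so its $0$-degree is its size. We write $\delta$ and $\Delta$ for the least and greatest $(k-1)$-degree. We say that $G$ is \emph{$F$-divisible} if, for each $0\le j<k$, the greatest common divisor of the $j$-degrees of $F$ divides all $j$-degrees of $G$. We call $G$ \emph{admissible} if $m_j$ divides all its $j$-degrees for $1\le j<k$.

\begin{lemma}\label{arith}
The ridges of a pseudomanifold form an admissible $k$-graph. If $p=p(n,d)$ exists, then the complete $k$-graph $K_n^k$ is a $p$-leave. Otherwise $K_n^k$ is admissible.
\end{lemma}
\begin{proof}
Put $t=d-j$. If a $j$-set lies in $a$ facets and $b$ ridges, then $ta=2b$, so $m_j\mid b$. In $K_n^k$ the $j$-degree is $b=\binom{n-d+t}{t-1}$, and $(n-d+1)b=t\binom{n-d+t}{t}$. If $t<p$, or if $t<d$ and there is no $p$, then $\gcd(t,n-d+1)\le2$, so $m_j\mid b$. If $t=p$, then $b=\prod_{i=1}^{p-1}(n-d+1+i)/(p-1)!$. This is $1$ modulo $p$ when $p$ is prime, and it is odd when $p=4$.
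\end{proof}

\begin{proof}[Proof of the upper bound for Theorem \ref{main}]
The dual graph of a pseudomanifold is $d$-connected \cite[Theorem 11]{BN}. With $N$ facets, its diameter is therefore at most $1+(N-2)/d$. It has $dN/2$ ridges. If $p$ exists, then by Lemma \ref{arith} the $k$-sets that are not ridges form a $p$-leave, so there are at least $c_{d,p}\binom{n}{d-p}$ of them.
\end{proof}

For the lower bound we use absorption. As in \cite{GJKO,GPRS}, we cover most edges by one long walk and splice short closed walks into it. The turns and switchers of \cite{PRS,GPRS} are the closest precedents for our gadgets. We rely on three theorems.

\begin{theorem}[Glock, K\"uhn, Lo, Osthus \cite{GKLO}]\label{GKLO}
For every uniform hypergraph $F$ there is $\gamma>0$ such that, for large $n$, every $F$-divisible hypergraph $G$ on $n$ vertices with $\delta(G)\ge(1-\gamma)n$ decomposes into copies of $F$.
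\end{theorem}

\begin{theorem}[Delcourt, Postle {\cite[Refined Omni-Absorber Theorem]{DP}}]\label{DP}
For $q>k$ there are $C,\gamma>0$ as follows. Let $X\subseteq G$ be $k$-graphs on $n$ vertices with $\delta(G)\ge(1-\gamma)n$ and $\Delta(X)\le n/C$. Then there are $A\subseteq G-X$ with $\Delta(A)\le C\max\{\Delta(X),n^{1-1/k}\log n\}$ and a family $\mathcal K$ of copies of $K_q^k$ in $X\cup A$ with two properties. Each edge is in at most $C$ members of $\mathcal K$. For every $K_q^k$-divisible $Y\subseteq X$, the graph $Y\cup A$ decomposes into members of $\mathcal K$.
\end{theorem}

\begin{theorem}[Ehard, Glock, Joos {\cite[Theorem 1.2]{EGJ}}]\label{EGJ}
Let $h\ge2$, $\xi=1/(100h^2)$, and let $D$ be large. Let $\mathcal H$ be an $h$-graph with vertex degrees at most $D$, pair degrees at most $D^{1/2}$, and at most $\exp(D^{\xi^2})$ edges. Take at most $\exp(D^{\xi^2})$ nonnegative weight functions $\omega$ on $\mathcal H$, each with $\omega(\mathcal H)\ge D^{3/2}\max\omega$. Then some matching $\mathcal M$ has $\omega(\mathcal M)=(1\pm D^{-\xi})\,\omega(\mathcal H)/D$ for all of them.
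\end{theorem}

We also use Gottlieb's theorem \cite{Got} that the inclusion matrix between the $a$-subsets and the $b$-subsets of a finite set has full rank over $\mathbb Q$.

\subsection{The corridors}

A \emph{gate} is a $d$-tuple $g$ of distinct vertices, and its positions are \emph{lanes}. A \emph{step} in lane $i$ replaces $g_i$ by a vertex $v\notin g$. The \emph{simplex} of the step is $g\cup\{v\}$, and its \emph{new ridges} are the $\binom d2$ $k$-subsets of the simplex that contain $v$. A \emph{round} consists of $d$ steps, one in each lane, in any order.

A \emph{corridor} $P$ is a gate followed by a sequence of rounds, the last of which may be incomplete. Its ridges are the $k$-subsets of the first gate and the new ridges of all steps. If these are all distinct, we call $P$ \emph{simple} and write $E(P)$ for the set of them. If each round uses the order $1,\dots,d$, we call $P$ \emph{straight}. It is then a sequence of vertices whose simplices are the blocks of $d+1$ consecutive terms, as in \cite{CN}.

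\begin{lemma}\label{corridor}
If $P$ is a simple corridor with $L\ge1$ steps, then $E(P)$ is the ridge set of a pseudomanifold of diameter at least $1+\lfloor(d-1)L/d\rfloor$.
\end{lemma}
\begin{proof}
First regard the vertices introduced by the steps as distinct from all earlier ones. The simplices then form a stacked ball. Its boundary has $(d-1)L+2$ facets, and its $d+\binom d2L$ ridges are those of $P$. Restoring the true vertices is injective on ridges. Hence it is injective on facets and preserves the incidences between ridges and facets (this observation is from \cite{CN}). So it suffices to study the boundary sphere.

Its facets are the first gate, the last gate, and, for each step in a lane $i$, the $d-1$ sets obtained from the simplex by deleting $g_j$ with $j\ne i$. These $d-1$ facets form a clique. All other edges of the dual graph lie on $d$ paths between the two gates, where the $j$th path runs through the facets obtained by deleting lane $j$. Number the inner facets of each path $1,2,\dots$. A facet created by step $t$ has number $t-\lfloor t/d\rfloor$ or $t-\lceil t/d\rceil$. Thus the numbers within a clique differ by at most one, and the two gates are at distance at least $1+L-\lceil L/d\rceil$.
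\end{proof}

\begin{theorem}\label{euler}
For $d\ge3$ there is $\gamma>0$ such that the following holds for large $n$. If $G$ is an admissible $k$-graph on $n$ vertices with $\delta(G)\ge(1-\gamma)n$ and $|G|=d+\binom d2L$, then $G=E(P)$ for a simple corridor $P$ with $L$ steps.
\end{theorem}

We will repeatedly embed many copies of a fixed gadget. A \emph{pattern} is a $k$-graph $T$ with a set $R$ of \emph{roots} that contains no edge. An \emph{extension} of a map $f:R\to[n]$ sends the other vertices injectively to $[n]\setminus f(R)$. We call $f$ a \emph{placement} if its extensions send the edges of $T$ to distinct $k$-sets. Every injective $f$ is a placement. A $k$-graph $W$ on $[n]$ is \emph{$(h,\rho)$-rich} if, for any $h$ sets of size $k-1$, at least $\rho n$ vertices form an edge of $W$ with each of them. The next lemma is standard (compare \cite{GKLO,DP}).

\begin{lemma}\label{embed}
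For a pattern $T$ and $\rho>0$ there is $C$ such that the following holds for all sufficiently small $\beta>0$ and large $n$. Let $W$ be $(|T|,\rho)$-rich, and let $f_1,f_2,\dots$ be placements. Let $H_1,H_2,\dots$ be $k$-graphs such that each $f_i(e\cap R)$, $e\in T$, lies in an edge of $H_i$, and such that the multigraph $\sum H_i$ has $\Delta\le\beta n$. Then the $f_i$ have edge-disjoint extensions in $W$ whose union has $\Delta\le C\beta n$.
\end{lemma}
\begin{proof}
Extend the placements in turn, one vertex at a time. Choose each vertex uniformly among those that complete only unused edges of $W$. While the used edges have $\Delta\le\rho n/(4|T|)$, there are at least $\rho n/2$ choices.

Fix a $(k-1)$-set $J$ and an edge $e\in T$ with $r$ roots. For any set $S$, at most $\beta n^{k-|S|}$ indices $i$ have $S\subseteq f_i(e\cap R)$. The image of $e$ can contain $J$ in two ways. Either $J$ contains the images of all $r$ roots, which leaves $O(\beta n^{k-r})$ indices, each with conditional probability $O(n^{-(k-1-r)})$. Or $J$ contains those of $r-1$ roots and of all non-roots, which leaves $O(\beta n^{k-r+1})$ indices, each with conditional probability $O(n^{-(k-r)})$. By Chernoff's inequality, with high probability all degrees stay $O(\beta n)$, and the process finishes.
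\end{proof}

A \emph{connector} from a gate $g$ to a gate $g'$ is the straight corridor that lists $g$, then $2d$ fresh vertices, then $g'$. We view it as a pattern whose roots are the two gates and whose edges are the ridges containing a fresh vertex. A ridge meeting $g$ and a ridge meeting $g'$ have no fresh vertex in common. So any two gates give a placement, even if they overlap.

Consequently, edge-disjoint simple corridors made of complete rounds can be joined into a single one by Lemma \ref{embed}. Here $H_i$ consists of the $k$-subsets of the two gates being joined. All that is needed is that the ridges of the first and last gates together have small $\Delta$.

\subsection{The absorbers}

Take distinct vertices $v_1,\dots,v_{6d}$ and the gates $g^i=(v_{id+1},\dots,v_{id+d})$. Consider the corridor with six rounds through $g^0,g^1,\dots,g^5,g^0$. It is straight, except that lanes $1$ and $2$ are taken in reverse order between $g^3$ and $g^4$. Let $F$ be the $k$-graph of its new ridges.

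The simplices containing a given set form a cyclic interval. So every $k$-subset of a simplex is new exactly once, and $|F|=6d\binom d2$. A $j$-set that lies in $a\ge1$ simplices has degree $\binom{t+1}{2}+(a-1)\binom t2=t+a\binom t2$, where $t=d-j$. For $2\le j<k$ the values $a=1,2$ both occur. For $j=1$ the values $a=d+1,d+2$ both occur. Since $\gcd(t,\binom t2)=m_j$, a $k$-graph is $F$-divisible exactly when it is admissible and its size is a multiple of $|F|$.

The next lemma splices $F$ into a corridor. Exchanging two algebraic decompositions of one hypergraph is a device from design theory; see \cite{Kee}.

\begin{lemma}\label{absorber}
There are a pattern $T$ with root set $V(F)$ and simple corridors $P^-,P^+$ such that $E(P^-)=T$ and $E(P^+)=T\cup F$. Both corridors consist of complete rounds, and they have the same first gate and the same last gate. The roots in any edge of $T$ lie in an edge of $F$.
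\end{lemma}
\begin{proof}
Let $\pi\equiv3\pmod4$ be a large prime. Choose linear forms $\phi_1,\dots,\phi_{3d}$ on $\mathbb F_\pi^k$, any $k$ of which are independent. Let $\sigma$ negate the first coordinate of $\mathbb F_\pi^k$. It is a product of $\pi^{k-1}(\pi-1)/2$ disjoint transpositions, and this number is odd.

Put $\psi_i=\phi_i$ for $i\le d$ and $\psi_i=\phi_i\circ\sigma$ for $i>2d$. Call a $k$-set $I\subseteq[3d]$ \emph{short} if $\max I-\min I\le d$. No short set meets both of these ranges. So we can choose the remaining $\psi_i$ greedily, with $(\psi_i)_{i\in I}$ independent for every short $I$.

For $x\in\mathbb F_\pi^k$ let $S_x$ be the straight corridor on the vertices $(i,\phi_i(x))$, $i\in[3d]$. Call its first and last gates $\mathrm{in}(x)$ and $\mathrm{out}(x)$. Define $S'_x$ in the same way from the $\psi_i$. It runs from $\mathrm{in}(x)$ to $\mathrm{out}(\sigma x)$. In each of the families $(S_x)$ and $(S'_x)$, the new ridges are the sets $\{(i,a_i):i\in I\}$ with $I$ short and $I\not\subseteq[d]$, and each occurs exactly once.

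Fix $x_0\ne\sigma x_0$, and identify $S_{x_0}$ with the part of $F$ from $g^0$ to $g^2$. The rest of $F$ leads from $\mathrm{out}(x_0)$ back to $\mathrm{in}(x_0)$. List the points other than $x_0$ in the following order: first $\sigma x_0$, then the fixed points of $\sigma$, then the remaining points in blocks $a,b,\sigma a,\sigma b$. Let $P^-$ consist of the $S_x$ in this order, joined by connectors with private fresh vertices. It is simple. No ridge of $P^-$ lies in $V(F)$, because $S_x$ and $S_{x_0}$ share fewer than $k$ vertices. The roots in a ridge lie in one simplex of $S_{x_0}$, and hence in an edge of $F$.

To get $P^+$, keep the connectors and use the $S'_x$ instead of the $S_x$. From $\mathrm{in}(\sigma x_0)$ we go to $\mathrm{out}(x_0)$, then along $F$ to $\mathrm{in}(x_0)$, then to $\mathrm{out}(\sigma x_0)$. A block is traversed as
\[ \mathrm{in}(a),\ \mathrm{out}(\sigma a),\ \mathrm{in}(\sigma b),\ \mathrm{out}(b),\ \mathrm{in}(\sigma a),\ \mathrm{out}(a),\ \mathrm{in}(b),\ \mathrm{out}(\sigma b). \]
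Thus every $S'_x$ and every connector is used once, and $E(P^+)=E(P^-)\cup F$.
\end{proof}

\subsection{The divisibility corrections}

The next lemma provides a sparse supply of corrections for all possible residues. It combines the octahedra of Graver and Jurkat \cite{GJ} and Wilson \cite{Wil} with a version of the fake edges of \cite{DP}.

\begin{lemma}\label{repair}
Let $\mathcal T$ be a finite family of $k$-graphs, and let $g_j$ be the greatest common divisor of all their $j$-degrees. Let $M\ge2$ and $0\le s<k$. There is $\gamma_0>0$ such that the following holds for every $\varepsilon>0$ and large $n$. Every $k$-graph $W$ on $[n]$ with $\delta(W)\ge(1-\gamma_0)n$ contains a family $\mathcal R$ of $O(n^s)$ edge-disjoint copies of members of $\mathcal T$ such that:
\begin{enumerate}
\item $\Delta(\bigcup\mathcal R)\le\varepsilon n$;
\item if $Y$ is a $k$-graph on $[n]$ whose $j$-degrees are divisible by $g_j$ for all $j\le s$, then the union of some subfamily of $\mathcal R$ has the same $j$-degrees as $Y$ modulo $M$, for all $j\le s$.
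\end{enumerate}
\end{lemma}
\begin{proof}
We first build a family $\mathcal G$ of possibly overlapping copies in $K_n^k$. Let $0\le j\le s$, and let $A=\{a_1<\dots<a_j\}$ satisfy $a_i\ge2i$ for all $i$. Choose distinct $b_1,\dots,b_j\notin A$ with $a_i-2j\le b_i<a_i$. This can be done greedily, since at least $i$ numbers below $a_i$ lie outside $A$.

For each $T\in\mathcal T$ and each tuple $(t_1,\dots,t_j)$ of distinct vertices of $T$, map the other vertices of $T$ injectively at random, avoiding the $a_i$ and $b_i$. Put into $\mathcal G$ the $2^j$ copies that send each $t_i$ to $a_i$ or $b_i$. Then $|\mathcal G|=O(n^s)$. For $|S|\le j$, only $O(n^{j-|S|})$ choices of $A$ can put $S$ among the images of the $t_i$. So each $(k-1)$-set has expected degree $O(1)$ in the multigraph $\sum\mathcal G$, and we may assume that $\Delta(\sum\mathcal G)=O(\log n)$.

Let $O_A$ be the function on $j$-sets that is $(-1)^{\#\{b_i\text{ chosen}\}}$ on each set with one element from every pair $\{a_i,b_i\}$, and is zero elsewhere. The alternating sum of the $2^j$ copies has all degrees below level $j$ equal to zero. Its $j$-degree function is $\deg_T(t_1,\dots,t_j)\,O_A$. Hence some integer combination of members of $\mathcal G$ has zero degrees below level $j$ and $j$-degree function $g_jO_A$.

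We claim that some integer combination of members of $\mathcal G$ has the same $j$-degrees as $Y$ for all $j\le s$. Suppose that the levels below $j$ have been matched, and let $f$ be the $j$-degree function of the difference. It is divisible by $g_j$, and it sums to zero over the supersets of every $(j-1)$-set. Let $A$ be the last set in colexicographic order with $f(A)\neq0$.

Suppose that $a_i\le2i-1$ for some $i$. Then $I\mapsto f(I\cup\{a_{i+1},\dots,a_j\})$ is a nonzero function on the $i$-subsets of $[a_i]$. By the choice of $A$, it sums to zero over the supersets of every $(i-1)$-subset. This contradicts Gottlieb's theorem. So $O_A$ is defined, and subtracting $f(A)O_A$ moves the last set earlier. Repeating this matches level $j$, and the claim follows.

It remains to remove the overlaps. Let $T\in\mathcal T$, and let $B$ be a product of finite fields, each with at least $|V(T)|$ elements, such that $M$ divides $|B|$. Let $\widehat T$ be the blow-up of $T$ on $V(T)\times B$, and identify $v$ with $(v,0)$. Evaluate the polynomials of degree less than $k$ at $|V(T)|$ distinct points of each field. This decomposes $\widehat T$ into $|B|^k$ copies of $T$, one of which is $T$ itself. All $j$-degrees of $\widehat T$ with $j<k$ are divisible by $|B|$. So $\widehat T-T$ is a pattern rooted at $V(T)$ which decomposes into copies of $T$, and whose degrees are those of $-T$ modulo $M$.

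By Lemma \ref{embed}, we can embed $M$ such patterns in $W$ for every member of $\mathcal G$, edge-disjointly and with $\Delta\le\varepsilon n$. Let $\mathcal R$ consist of the copies into which they decompose. If a member of $\mathcal G$ has coefficient $c$ in the claim, select $(-c\bmod M)$ of its patterns.
\end{proof}

\subsection{The long corridor}

The approximate covering is analogous to the one in \cite{GPRS}. The weights are adjusted as in \cite{BKLMO}.

\begin{lemma}\label{nibble}
There is $\gamma_1>0$, depending only on $d$, such that the following holds for every $\eta>0$ and large $n$. Every $k$-graph $G$ on $[n]$ with $\delta(G)\ge(1-\gamma_1)n$ contains edge-disjoint simple corridors, made of complete rounds, for which the uncovered edges and the ridges of the first and last gates together have $\Delta\le\eta n$.
\end{lemma}
\begin{proof}
Give each $(d+1)$-clique of $G$ the weight $u=1/\binom{n-k}{2}$. Each edge then receives total weight $1-O(\gamma_1)$. Let $e$ be an edge of a $2d$-clique. By Gottlieb's theorem there are bounded weights on the $(d+1)$-subsets of this clique that give $e$ total weight $1$ and every other $k$-set total weight $0$. Correct the deficit of each edge $e$ by averaging these weights over the $\Theta(n^{d+1})$ cliques of size $2d$ that contain it. A $(d+1)$-clique lies in $O(n^{d-1})$ cliques of size $2d$, so its weight changes by $O(\gamma_1n^{-2})$. Now all weights lie in $[u/2,2u]$, and every edge has total weight $1$.

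Let $\ell$ be a large multiple of $d$, and put $h=d+\binom d2(\ell-d)$. Generate a random straight corridor $v_1,\dots,v_\ell$ as follows. Choose an ordered $(d+1)$-clique with probability proportional to its weight. Then choose each further vertex with probability proportional to the weight of the clique it forms with the previous $d$ vertices. By symmetry all simplices have the same distribution, so each of the $h$ ridges is a uniformly random edge of $G$. Every sequence has probability $O(n^{-\ell})$.

Discard the sequences with a repeated vertex. Select each of the others independently, with probability $\sqrt n\,|G|/h$ times its probability in this process. With high probability the following hold. Every edge is a ridge of $(1+o(1))\sqrt n$ selected corridors, and lies in an end gate of $(2d/h+o(1))\sqrt n$ of them. Any two edges are together in at most $\log n$ of them. No two of them have the same vertex set.

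Apply Theorem \ref{EGJ} to their ridge sets. For each $(k-1)$-set $J$ use two weight functions, one counting the ridges that contain $J$ and one counting the ridges of end gates that contain $J$. The resulting corridors leave $o(n)$ edges through $J$ uncovered, and their end gates contain at most $(2d/h+o(1))n$ edges through $J$. It suffices to choose $\ell$ with $2d/h<\eta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{euler}]
Choose a large $q$ such that $K_q^k$ is $F$-divisible, for example with $k!\,d!\,|F|$ dividing $q-k+1$. By Theorem \ref{GKLO}, $K_q^k$ decomposes into copies of $F$. Let $M=\prod_{j<k}\binom{q-j}{k-j}$. Take $\gamma$ small in terms of $d$, and then $\eta$ small in terms of $\gamma$. Implied constants depend only on $d$.

Let $X_0$ contain each edge of $G$ independently with probability $\gamma$. We may assume that $\Delta(X_0)\le2\gamma n$ and that $X_0$ is $(h,\gamma^h/2)$-rich, where $h=h(d)$ exceeds the sizes of the patterns embedded in it below. Apply Lemma \ref{repair} in $G-X_0$ with $\mathcal T=\{F\}$, $s=k-1$ and $\varepsilon=\gamma$, to get $\mathcal R$. Put $X=X_0\cup\bigcup\mathcal R$, and take $A$ and $\mathcal K$ from Theorem \ref{DP}.

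Decompose each member of $\mathcal K$ into copies of $F$. Let $\mathcal F$ consist of these copies and the members of $\mathcal R$. Each edge lies in $O(1)$ members of $\mathcal F$, so $\Delta(\sum\mathcal F)=O(\gamma n)$. By Lemmas \ref{embed} and \ref{absorber}, we can embed in $G-X-A$ a corridor $P^-$ for every member of $\mathcal F$, and then join these by connectors. This gives a simple corridor $P_0$ with $\Delta(E(P_0))=O(\gamma n)$.

Apply Lemma \ref{nibble} to $G-X-A-E(P_0)$. Use Lemma \ref{embed} to extend each uncovered edge to a straight corridor on $3d$ vertices. The edge is placed at $v_{d+1},\dots,v_{d+k}$, and all other ridges are taken from $X_0$. Join $P_0$ and all these corridors by connectors in $X_0$. Since $\eta$ is small in terms of $\gamma$, the unused part of $X_0$ remains rich. So we can append fewer than $6d$ further steps in $X_0$ to make the number of steps congruent to $L$ modulo $6d$. Call the resulting simple corridor $P$.

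Now $G$ is the disjoint union of $E(P)$, $A$, and a graph $Y$ with $\bigcup\mathcal R\subseteq Y\subseteq X$. Both $G$ and $E(P)$ are admissible, the latter by Lemmas \ref{corridor} and \ref{arith}, and their sizes agree modulo $|F|$. The graph $A$ decomposes into copies of $F$. Hence $Y$ is $F$-divisible. By Lemma \ref{repair}, deleting a suitable subfamily of $\mathcal R$ from $Y$ makes all its $j$-degrees with $j<k$ divisible by $M$. What remains is $K_q^k$-divisible. By Theorem \ref{DP}, $Y\cup A$ therefore decomposes into members of $\mathcal F$. Replace $P^-$ by $P^+$ for each member used. The result is a simple corridor whose ridge set is $G$.
\end{proof}

\begin{proof}[Proof of the lower bound for Theorem \ref{main}]
Suppose first that $p$ exists. Put $s=d-p$ and fix $\varepsilon>0$. Choose a $p$-leave $\Lambda_0$ on $q_0$ vertices with at most $(c_{d,p}+\varepsilon)\binom{q_0}{s}$ edges. Choose finitely many $q_i\ge d$ ($i\ge1$) with $p(q_i,d)=p$ such that, for each $j<s$, the greatest common divisor of the numbers $\binom{q_i-j}{s-j}$ equals the one taken over all such $q$. In particular it divides $\binom{n-j}{s-j}$.

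Let $F'$ be the vertex-disjoint union of the $s$-graphs $K_{q_i}^s$ ($i\ge1$) and of a large number of copies of $K_{q_0}^s$. After deleting a bounded number of disjoint cliques $K_{q_i}^s$ from $K_n^s$, to adjust its size modulo $|F'|$, we are left with an $F'$-divisible $s$-graph. By Theorem \ref{GKLO}, $K_n^s$ therefore decomposes into cliques of the sizes $q_i$, and those of size $q_0$ cover as large a proportion as we wish.

Place $\Lambda_0$ on each clique of size $q_0$, and $K_{q_i}^k$ on each of the others. Every $s$-set lies in exactly one clique, and every larger set in at most one. So the union $\Lambda_1$ is a $p$-leave on $[n]$, with $\Delta(\Lambda_1)=O(1)$ and $|\Lambda_1|\le(c_{d,p}+2\varepsilon)\binom ns$. If $p$ does not exist, put $s=1$ and $\Lambda_1=\emptyset$.

In both cases $G_1=K_n^k-\Lambda_1$ belongs to the class of $k$-graphs whose $j$-degrees are divisible by $m_j$ for $s\le j<k$. Let $\mathcal T$ be a finite subfamily of this class that has the same greatest common divisors $g_0,\dots,g_{s-1}$ as the whole class. Apply Lemma \ref{repair} with $W=Y=G_1$, with $M=d!$, and with $s-1$ in place of $s$. We obtain $\Lambda_2\subseteq G_1$ with $O(n^{s-1})$ edges and $\Delta(\Lambda_2)\le\gamma n/2$, where $\gamma$ is as in Theorem \ref{euler}. The $j$-degrees of $G_1-\Lambda_2$ are divisible by $d!$ for $j<s$. They are divisible by $m_j$ for $j\ge s$, since $\Lambda_2$ is a union of copies of members of $\mathcal T$.

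Finally delete $d-2$ disjoint copies of $K_d^k$, each of which is admissible. The remaining graph $G$ is admissible, and $|G|\equiv-d(d-2)\equiv d \pmod{\binom d2}$. Theorem \ref{euler} and Lemma \ref{corridor} give a pseudomanifold on $[n]$ of diameter at least $\frac2{d^2}(|G|-d)$. As $\varepsilon$ was arbitrary, we are done.
\end{proof}

\section{Exact case}

The bound $1+(N-2)/d$ used above can be one too large for Theorem \ref{exact}. We replace it by the following bound. By Lemma \ref{corridor}, it is attained by a stacked sphere with at most $N$ facets.

\begin{theorem}\label{facets}
For $d\ge3$, a $(d-1)$-dimensional pseudomanifold with $N$ facets has diameter at most
$1+\left\lfloor\frac{d-1}{d}\left\lfloor\frac{N-2}{d-1}\right\rfloor\right\rfloor$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{exact}]
Since $N\le\frac2d\binom{n}{d-1}$, we have $\lfloor(N-2)/(d-1)\rfloor\le L$. This gives the upper bound. For the lower bound, delete $r/d$ disjoint copies of $K_d^{d-1}$ from $K_n^{d-1}$, and apply Lemma \ref{arith}, Theorem \ref{euler} and Lemma \ref{corridor}.
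\end{proof}

For $d=3$ the number $N$ is even, and Theorem \ref{facets} follows from $3$-connectivity. So assume $d\ge4$. Let $X$ be a pseudomanifold with $N$ facets, and let $\alpha=\{x_1,\dots,x_d\}$ and $\omega$ be distinct facets. The neighbors of $\alpha$ are $u_i=\alpha-x_i+y_i$. Given integer \emph{offsets} $o_1,\dots,o_d$, define the \emph{level} of a facet $v\ne\alpha$ by
\[ \lambda(v)=\min_i\big(o_i+\operatorname{dist}(u_i,v)\big), \]
where distances are taken in $\graph(X)-\alpha$. Put $\Theta=\sum_i(\lambda(\omega)-o_i)$. Adding a constant to all offsets does not change $\Theta$, so we normalize $\min o_i=0$. The offsets are \emph{good} if either all of them are at most $1$, or exactly one is $0$ and all are at most $2$.

\begin{proposition}\label{multiple}
For good offsets, the interval $[\Theta,N-2]$ contains a multiple of $d-1$.
\end{proposition}

If all offsets are zero, then $\Theta=d(\operatorname{dist}(\alpha,\omega)-1)$. So the proposition implies Theorem \ref{facets}.

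We first collect some local facts for offsets in $\{0,1\}$. Call an index \emph{low} if its offset is $0$, and \emph{high} otherwise. Let $A$ be the set of low indices, let $a=|A|\ge1$, and let $e=N-2-\Theta$. If $n_h$ is the number of facets of level at most $h\ge0$, then
\begin{equation}\label{count} n_h\le hd+a+e. \end{equation}
Indeed, by Menger's theorem there are $d$ internally disjoint paths from $\alpha$ to $\omega$, one through each $u_i$. If $\lambda(\omega)>h$, each of them has an inner vertex on every level strictly between $h$ and $\lambda(\omega)$. So $n_h\le N-2-d(\lambda(\omega)-h-1)$, which is \eqref{count}. If $\lambda(\omega)\le h$, then $n_h\le N-1$ is already enough.

Partition the indices into \emph{classes} by the value of $y_i$. Let $\Gamma$ be the complete multipartite graph on these classes. For $ij\in\Gamma$, the neighbor of $u_i$ across the ridge $u_i-x_j$ is
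\[ w_{ij}=\alpha-x_i-x_j+y_i+v_{ij},\qquad v_{ij}\notin\alpha. \]
Call the edge $ij$ \emph{closed} if $v_{ij}=y_j$, which is equivalent to $w_{ij}=w_{ji}$, and \emph{open} otherwise. A \emph{witness} for a triple of indices is a facet of level at most $2$ that misses exactly the three corresponding vertices of $\alpha$.

Let $b$ be the number of open edges, and $b_A$ the number of those inside $A$. Let $\tau$ be $b$ plus the number of witnesses. Let $\Gamma_A$ be the set of edges meeting $A$. Count the $u_i$, the $w_{ij}$ and the witnesses in \eqref{count}, with $h=1$ and $h=2$. This gives
\begin{align}
e&\ge|\Gamma_A|+b_A-a,\label{one}\\
e&\ge|\Gamma|+\tau-a-d.\label{two}
\end{align}

\begin{lemma}\label{witness}
\begin{enumerate}
\item Suppose that $i,j$ are in one class and $l$ is in another, that $jl$ is open and $il$ is closed, and that one of $i,j,l$ is low. Then $\{i,j,l\}$ has a witness.
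\item Suppose that $i,j,l$ are in three different classes, that $i$ is low, and that $ij$ and $il$ are closed. Then either the neighbor of $w_{ij}$ across $w_{ij}-x_l$ is a witness for $\{i,j,l\}$, or $\alpha-x_j-x_l+y_i+y_j$ is a facet, in which case $jl$ is open.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $i$ or $l$ is low, then $w_{il}$ has level at most $1$. Consider the vertex that replaces $x_j$ in a neighbor of $w_{il}$. It is not $x_i$, since that would close $jl$. It is not $x_l$, since that would put a third facet on the ridge $u_i\cap u_j$. So this neighbor is a witness.

If $j$ is low, replace $x_i$ in $w_{jl}$ instead. The new vertex is again not $x_l$. If it were $x_j$, the neighbor would be $w_{il}$, which forces $v_{jl}=y_l$.

(2) If the new vertex were $x_j$, the neighbor would be $w_{il}$, which does not contain $y_j$. If it is $x_i$, we get the second alternative. Otherwise the neighbor is a witness.
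\end{proof}

\begin{proof}[Proof of Proposition \ref{multiple}]
We use induction on $N$. For each $N$, the case of offsets in $\{0,1\}$ implies the other case, as follows. Let $o_1$ be the only zero offset, and let some offset be $2$. Then $\Theta\le d(\lambda(\omega)-1)$. If $\omega=u_1$, the multiple $0$ will do. Otherwise $u_1$ is at distance at least $\lambda(\omega)$ from $\omega$ in $\graph(X)$, even along paths through $\alpha$. So we may apply the statement with $u_1$ in place of $\alpha$ and all offsets zero.

From now on the offsets lie in $\{0,1\}$. We may assume that $e\le d-3$, since otherwise the interval contains $d-1$ consecutive integers.

\medskip\noindent\emph{Step 1: three configurations that can be split off.} In each case below, $Y$ is a sphere containing $\alpha$, and all its facets, except possibly one facet $\beta$, belong to $X$. We attach to $Y$ a weight $c$. When $\beta\notin X$, we also list upper bounds $o'$ for the levels of the $d$ facets of $X\setminus Y$ that share a ridge with $\beta$.

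\begin{itemize}
\item[(a)] Suppose $y_2=\dots=y_d=y$. Take $Y=\partial(\alpha+y)$, $\beta=\alpha-x_1+y$ and $c=1$. The bounds are $o_1$, and $o_i+1$ for $i\ge2$.

\item[(b)] Suppose there are two classes $P,Q$, each of size at least $2$, with $y_i=y$ on $P$ and $y_i=y'$ on $Q$, and that $b\le1$. Take $Y=\partial(x_P+y)*\partial(x_Q+y')$ and $c=2$. If $jl$ is open, with $j\in P$, then $\beta=\alpha-x_j-x_l+y+y'$. The bounds are $o_j+1$, $o_l+1$, $2+\min(o_i,o_l)$ for $i\in P-j$, and $2+\min(o_i,o_j)$ for $i\in Q-l$.

\item[(c)] Suppose the classes are $K,\{z\},\{z'\}$, with $y_i=y$ on $K$, and that $b=0$. Put $U=x_K+y$. Let $Y$ be the join of $\partial U$ with the $4$-cycle $x_zx_{z'}y_zy_{z'}$, and let $c=3$. The facets of $Y$ are $\alpha$, the $u_i$, the $w_{ij}$, and the sets $f_i=U-x_i+y_z+y_{z'}$ for $i\in K$. Suppose that at most one $f_i$ is missing from $X$. If $\beta=f_i$ is missing, suppose also that either all indices are low or $i,z,z'$ are all high. The bounds are $2+o_i$ three times, and $3+o_j$ for $j\in K-i$.
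\end{itemize}

In each case $Y$ has at least $c(d-1)+2$ facets, the bounds $o'$ are good offsets after normalization, and $\sum o'_i\le\sum o_i+c(d-1)$. Moreover, the facets of $Y\cap X$ other than $\alpha$ have level at most $c$, and level $c$ can occur only if at least $c$ indices are high. So if $\omega\in Y$, then $\Theta\le c(d-1)\le N-2$ and we are done. This includes the case $\beta\in X$, where $X=Y$.

If $\omega\notin Y$, replace the facets of $Y\cap X$ by $\beta$. This gives a pseudomanifold $X'$ with $N'\le N-c(d-1)$ facets. With $\beta$ in place of $\alpha$ and the offsets $o'$, the level of $\omega$ does not decrease. So $\Theta'\ge\Theta-c(d-1)$, and we finish by induction.

By (a), we may now assume that all classes have size at most $d-2$. If $a<d$ and $A$ meets two classes, then
\begin{equation}\label{three}
|\Gamma_A|\ge d-3+a,\quad\text{and}\quad|\Gamma_A|\ge d-2+a\ \text{ if there are at least three classes.}
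\end{equation}
To see this, take low indices $i,i'$ in different classes. At least $d-1$ edges meet them, and at least $d$ if there is a third class. If $\Gamma-\{i,i'\}$ is connected, a spanning tree of it rooted at a high index supplies one more edge for each other low index. Otherwise the classes are $\{i\}$, $\{i'\}$ and a single other class, and $|\Gamma_A|=2d-3$.

\medskip\noindent\emph{Step 2: two classes.} Here $|\Gamma|\ge2d-4$, and by (b) we may assume $b\ge2$. Inequality \eqref{one} gives $a<d$. By \eqref{one} and \eqref{three}, no open edge lies inside $A$. By \eqref{two}, $\tau\le a+1$.

If no open edge meets $A$, then Lemma \ref{witness}(1) gives $\tau\ge b(1+a)\ge a+2$, which is impossible. So some open edge $jl$ has a low end. For each of the $d-2$ other indices $i$, either the edge from $i$ to $\{j,l\}$ is open or $\{i,j,l\}$ has a witness. Hence $\tau\ge d-1$ and $a\ge d-2$. In particular, every triple contains a low index.

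Suppose two open edges are disjoint. Then each has exactly one high end and $a=d-2$. The count above for one of them, together with the other edge, gives $\tau\ge d=a+2$, which is impossible. So the open edges form a star, and $2\le b\le d-2$. Each open edge together with each index outside the star has a witness. Therefore
\[ 2d-4\le b(d-b)\le\tau\le a+1\le d. \]

This leaves $d=4$, $a=3$ and $b=2$. Say the classes are $\{1,2\}$ and $\{3,4\}$, the index $4$ is high, and the open edges are $14$ and $24$. By \eqref{count} there are at most $12$ facets of level at most $2$. They are the four $u_i$, the facets $w_{13},w_{23}$, and six facets of the form
\[ w_{14}=x_2x_3y*,\quad w_{24}=x_1x_3y*,\quad x_2x_3y'*,\quad x_1x_3y'*,\quad x_2yy'*,\quad x_1yy'*, \]
where each $*$ is one further vertex. The last vertex $v$ of $w_{14}$ lies outside $\alpha\cup\{y,y'\}$. All neighbors of $w_{14}$ and $w_{24}$ are among the twelve. Inspecting the ridges through $v$ of $w_{14}$, and then of $w_{24}$, shows that every $*$ equals $v$. These twelve facets and $\alpha$ then form a pseudomanifold, which must be $X$. Thus $N=13$ and $\Theta\le7$, contradicting $e\le1$.

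\medskip\noindent\emph{Step 3: at least three classes.} Now $|\Gamma|\ge2d-3$, with equality only for class sizes $(d-2,1,1)$. If $a=d$, then \eqref{one} forces these sizes and $b=0$.

If $a<d$, then by \eqref{one} and \eqref{three} the set $A$ lies in one class. Let $g$ be the degree in $\Gamma$ of its members. By \eqref{one}, $a(g-1)\le d-3$. Suppose $g\ge3$. Then $g\le d-2$, so $d\ge5$ and $|\Gamma|\ge g(d-g)+g-1\ge3d-7$. Lemma \ref{witness}(2) gives $\tau\ge1$. Now \eqref{two} yields $e\ge2d-6-(d-3)/2\ge d-2$, a contradiction. So $g=2$.

Thus the classes are $K,\{z\},\{z'\}$, and we use the notation of (c). Either $a=d$ and $b=0$, or $A\subseteq K$ and $a\le d-3$.

Consider the second possibility, where \eqref{two} gives $\tau\le a$. Suppose an edge $jz$ or $jz'$ with $j\in K$ is open. Lemma \ref{witness}(1) gives $\tau\ge d-2$ if $j$ is low, and $\tau\ge a+1$ if $j$ is high. So all these edges are closed. If $U+y_z$ and $U+y_{z'}$ are both facets, then $X$ is the boundary of the join of $U$ with the path $y_zx_{z'}x_zy_{z'}$. Then $N-2=3(d-1)$ and we are done. Otherwise Lemma \ref{witness}(2) gives a witness for $\{i,z,z'\}$ for every $i\in A$, so $zz'$ is closed as well.

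In both possibilities we now have $b=0$. The set $U+y_z$ is not a facet, since the ridge $x_K+y_z$ already lies in $u_z$ and $w_{zz'}$. The same holds for $U+y_{z'}$. Let $Z=\{i\in K:f_i\notin X\}$. If $A\subseteq K$, then $Z\cap A=\emptyset$. Indeed, for $i\in Z\cap A$, Lemma \ref{witness}(2) would give two different witnesses for $\{i,z,z'\}$, and hence $\tau>a$. So if $|Z|\le1$ we are in case (c).

Let $|Z|\ge2$. Consider the ridges shared by a missing $f_i$ and a facet of $Y\cap X$. Each lies in one facet of $X\setminus Y$, and these facets are all distinct. For a facet containing two such ridges is a subset of $U+y_z+y_{z'}$, and so it either belongs to $Y$ or is one of $U+y_z$, $U+y_{z'}$.

There are $4d-5-|Z|$ facets in $Y\cap X$ other than $\alpha$. Each missing $f_i$ shares a ridge with $w_{iz}$, with $w_{iz'}$, with $w_{zz'}$, and with every $f_j\in X$. If $a=d$, this gives $n_2\ge4d-5+2|Z|$. If $A\subseteq K$, we also use the $f_j$ with $j\in A$, which have level at most $2$, and get $n_3\ge4d-5+(2+a)|Z|$. In both cases \eqref{count} yields $e\ge d-1$. This contradiction completes the proof.
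\end{proof}

\end{document}
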